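\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\hh}{\mathfrak h}

\title{Locally simply connected boundaries of CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The contracting boundary of a CAT(0) group is well defined, but its visual boundary is not. We show that the visual boundaries of a group need not even have the same local connectivity properties. We construct a group acting geometrically on two CAT(0) spaces whose boundaries are both Peano continua. One of them is locally simply connected and the other is not. The two spaces come from the same construction and differ in the choice of a single angle.
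\end{abstract}
\maketitle

\section{Introduction}

A quasi-isometry between hyperbolic spaces extends to their boundaries, so every topological property of the boundary of a hyperbolic group is a property of the group. Croke and Kleiner \cite{CK} showed that this fails for CAT(0) groups: changing an angle in a flat can change the visual boundary. One would like to know what survives. Charney and Sultan \cite{CS} found a subset that survives, the contracting boundary. For the whole boundary, the shape is an invariant of the group \cite{Be}.

The next properties to consider are the local ones, beginning with local connectivity and local simple connectivity. These are the properties under which shape invariants in low degrees agree with ordinary homotopy invariants. The boundaries of Croke and Kleiner are not locally connected for any angle, and the results of Mihalik--Ruane \cite{MR}, Mihalik--Ruane--Tschantz \cite{MRT}, Camp--Mihalik \cite{CM} and Hruska--Ruane \cite{HR} decide local connectivity for all boundaries of a group at once. This suggests that such properties belong to the group. We show that local simple connectivity does not.

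Recall that a space is \emph{locally simply connected} if each neighborhood $U$ of each point contains a neighborhood $V$ of that point whose loops are null-homotopic in $U$.

\begin{maintheorem}
There is a group $G$ acting geometrically on proper CAT(0) spaces $X_\beta$, $0<\beta\le\pi/2$, such that
\begin{enumerate}
\item every $\partial X_\beta$ is connected and locally connected,
\item for $\beta<\pi/8$, $\partial X_\beta$ is simply connected and locally simply connected, and
\item $\partial X_{\pi/2}$ is not locally simply connected.
\end{enumerate}
\end{maintheorem}

In particular, local simple connectivity of the boundary is not a quasi-isometry invariant of cocompact CAT(0) spaces. The failure in (3) is detected by double coverings, so cohomological local connectedness in degree one, with $\Z/2$ coefficients, is not an invariant either. We do not settle the corresponding question in degree zero, namely whether a group can have both a locally connected boundary and a boundary that is not locally connected.

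The proof has two ingredients. The first is a general construction. It starts from a group $G_0$ acting geometrically on a CAT(0) space $Z$, and a finitely presented group $\widehat G$ mapping onto $G_0$. It produces a CAT(0) space $X\supset Z$ in whose boundary the elements of $\ker(\widehat G\to G_0)$ appear as loops. Theorem \ref{thm:criterion} reduces local simple connectivity of $\partial X$ to a question about $Z$: can the relations of $\widehat G$ push these loops to infinity in directions almost opposite to a given one? The construction is a variant of the reflection trick of Davis \cite{Da}, and the group acting on $X$ does not depend on $Z$.

The second ingredient is a way of making arbitrarily small errors add up. A loop can be pushed along a certain ``vertical'' direction only at the price of a sublinear sideways drift. We obtain this drift from a slightly distorted cyclic subgroup, using theorems of Ol'shanskii \cite{Ol} and Rips \cite{Ri}. The relations also make the loop pass from one product region to the next. When a certain angle $\beta$ is right, the \emph{squares} of the drifts in successive regions add up to a lower bound for the square of the initial sideways speed of a geodesic. The sum diverges, so the loop is eventually forced out of a fixed cone. When $\beta$ is small, the loop can get away after a bounded number of regions. Varying an angle in this way is the idea of \cite{CK}.

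The paper is organized as follows. In Section \ref{sec:loops} we define what it means for a loop to escape to infinity. In Section \ref{sec:reflect} we construct $X$ and describe its boundary. In Section \ref{sec:family} we build the group $G_0$ and its spaces $Z_\beta$. In Section \ref{sec:application} we apply the criterion to them and prove the Main Theorem.

\section{Loops escaping to infinity}\label{sec:loops}

\subsection{Background}

Our reference for CAT(0) spaces is \cite{BH}. Let $Z$ be a proper CAT(0) space with basepoint $o$, and give $\overline Z=Z\cup\partial Z$ the cone topology. Neighborhoods, limits and diameters in $\overline Z$ refer to a fixed metric inducing this topology. We write $\angle$ for the angular metric on $\partial Z$. The following facts can be found in \cite[II.9]{BH}.

\begin{itemize}
\item[C1:] The function $\angle$ is lower semicontinuous, and it equals $\pi$ on the two ends of a geodesic line. Every neighborhood of $\xi\in\partial Z$ contains an angular ball about $\xi$.
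\item[C2:] As $y$ tends to $u\in\partial Z$ along a ray, $\angle_y(\eta,u)\to\angle(\eta,u)$. Hence a Busemann function of $\eta$ has asymptotic slope $-\cos\angle(\eta,u)$ along this ray.
\item[C3:] If $y_n\to\xi$ and $y_n'\to\xi'$, then the lower limit of the comparison angles $\overline\angle_o(y_n,y_n')$ is at least $\angle(\xi,\xi')$.
\end{itemize}

For $\eta\in\partial Z$ and $0<\delta<\pi$, set
\[
\Omega(\eta,\delta)=Z\cup\{u\in\partial Z\mid \angle(\eta,u)>\pi-\delta\}.
\]
By C1 this set is open in $\overline Z$. The next lemma is the $\pi$--convergence of Papasoglu and Swenson \cite{PS}.

\begin{lemma}\label{lem:pi}
Let $g_n$ be isometries with $g_no\to\xi\in\partial Z$ and $g_n^{-1}o\to\eta$, and let $K\subset\Omega(\eta,\delta)$ be compact. If $y_n\in K$ and $g_ny_n\to\zeta$, then $\zeta\in\partial Z$ and $\angle(\xi,\zeta)\le\delta$.
\end{lemma}

\begin{proof}
We may assume that $y_n\to y\in K$. If $y\in Z$ then $\zeta=\xi$. Otherwise, move the $y_n$ slightly into $Z$ without changing either limit. Since $y\ne\eta$, the sequence $g_ny_n$ is unbounded. The comparison angles at $o$ and $g_no$ of the triangle $(o,g_no,g_ny_n)$ add up to at most $\pi$. By C3, $\angle(\xi,\zeta)+\angle(\eta,y)\le\pi$.
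\end{proof}

We will detect local simple connectivity using covering spaces.

\begin{lemma}\label{lem:cover}
A locally connected compact metric space $S$ is locally simply connected if and only if each neighborhood $U$ of each point contains a neighborhood $V$ of that point over which every covering of $U$ is trivial.
\end{lemma}

\begin{proof}
The space $S$ is locally path connected, so the condition is necessary. Suppose it holds. By compactness, for each $\epsilon>0$ there is $\delta(\epsilon)>0$ such that every loop of diameter less than $\delta(\epsilon)$ lies in a connected open set $U$ of diameter less than $\epsilon$, and lifts to a loop in every covering of $U$. For any open cover of $U$, the conjugates of loops lying in members of the cover generate the subgroup associated with some covering \cite[Theorem 2.5.13]{Sp}. So our loop bounds in $U$ a disc with finitely many holes, whose boundary loops have diameter less than $\delta(\epsilon/2)$. Repeat the construction in these holes with $\epsilon/2$, then with $\epsilon/4$, and so on, choosing the holes in the domain to have diameters tending to zero. The result extends continuously to a disc of diameter at most $4\epsilon$.
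\end{proof}

\subsection{The complex $\G$}\label{sec:complex}

Until the end of Section \ref{sec:reflect}, we fix an infinite group $G_0$ acting geometrically on $Z$, a finitely presented group $\widehat G$, and an epimorphism $\widehat G\to G_0$.

Take a closed triangulated $4$--manifold with fundamental group $\widehat G$, and let $M$ be its cover with deck group $G_0$. Every $2$--dimensional simplicial complex has a subdivision that is flag and has no induced $4$--cycle \cite{Dr}; see also \cite{PSw}. Apply this to the barycentric subdivision of the $2$--skeleton of $M/G_0$, and let $\G$ be the lift of the result to $M$. Then $\G$ is a locally finite flag complex with no induced $4$--cycle, $G_0$ acts on it freely and cocompactly, and $\pi_1\G=\ker(\widehat G\to G_0)$.

For a simplex $\sigma$ of $\G$, possibly empty, let $\G_\sigma$ be the full subcomplex on the vertices outside $\sigma$.

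\begin{lemma}\label{lem:puncture}
The complex $\G_\sigma$ is connected, and $\pi_1\G_\sigma\to\pi_1\G$ is an isomorphism.
\end{lemma}

\begin{proof}
It is a deformation retract of $\G-\sigma$. A simplex $\tau$ of $M$ of dimension at least three meets $\sigma$ in a convex subset of a proper face, so both $\tau-\sigma$ and $\partial\tau-\sigma$ are simply connected. Thus $\G-\sigma\subset M-\sigma$ induces isomorphisms on $\pi_0$ and $\pi_1$. The same is true of $M-\sigma\subset M$.
\end{proof}

Fix a base vertex of $\G$ and an equivariant map $\iota$ from the vertices of $\G$ to $Z$ taking the base vertex to $o$. For $O\subset\overline Z$, let $\G[O]$ be the full subcomplex on $\iota^{-1}(O)$.

Since $G_0$ is finitely presented, there are finitely many edge loops at the base vertex whose $G_0$--translates normally generate $\pi_1\G$. Fix such a set and call its translates the \emph{basic loops}. We say that a loop is a \emph{consequence} of some other loops in a complex if it becomes null-homotopic when discs are attached along them.

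\begin{lemma}\label{lem:local}
Every neighborhood $O$ of a point $\xi\in\partial Z$ contains an open neighborhood $O'$ of $\xi$ such that $\G[O']$ lies in one component of $\G[O]$, and every loop in $\G[O']$ is a consequence in $\G[O]$ of basic loops.
\end{lemma}

\begin{proof}
Let $O'$ consist of the points further than $r$ from $o$ whose geodesic from $o$ is, at time $r$, at distance less than $1$ from the corresponding point of the ray to $\xi$. Projecting to successively smaller balls about $o$ moves $O'\cap Z$ within its closure to a set of diameter at most $2$, without increasing distances. Approximate this motion in $\G$. It joins each vertex of $\G[O']$ to a fixed vertex, and it decomposes each loop of $\G[O']$ into loops of bounded length. By cocompactness, a loop of bounded length is a consequence of basic loops within a bounded distance of it. All of this takes place in a $C$--neighborhood of $O'\cap Z$, with $C$ independent of $r$. For large $r$, this neighborhood lies in $O$.
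\end{proof}

\subsection{Escaping loops}

For a subcomplex $\Delta\subset\G$, let $\overline\Delta$ denote the closure in $\overline Z$ of the image of its vertex set.

\begin{definition}[escaping loops]
A loop $\ell$ \emph{escapes through} a subcomplex $\Delta$ containing it if, after any finite set of basic loops has been discarded, $\ell$ is a consequence in $\Delta$ of the remaining basic loops of $\Delta$. It \emph{escapes away from} $\eta\in\partial Z$ if for every $\delta>0$ it escapes through some $\Delta$ with $\overline\Delta\subset\Omega(\eta,\delta)$.
\end{definition}

If finitely many loops escape away from $\eta$, then so does any consequence of them, since we can add a finite subcomplex to the union of their subcomplexes. The following lemma allows us to use infinitely many loops.

\begin{lemma}\label{lem:chain}
Let $g\in G_0$ be hyperbolic, with attracting and repelling points $g^+$ and $g^-$. Let $\ell,\ell_1,\dots,\ell_k$ be basic loops, $k\ge0$, such that $\ell$ is a consequence of $g\ell,\ell_1,\dots,\ell_k$. Suppose that each $\ell_i$ escapes away from $g^-$, and that $g^m\ell_i$ escapes away from $\eta$ for all $i$ and all $m\geq0$. If $g^+\in\Omega(\eta,\delta)$, then $\ell$ escapes through some $\Delta$ with $\overline\Delta\subset\Omega(\eta,2\delta)$.
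\end{lemma}

\begin{proof}
Let $\Delta_0$ be a finite subcomplex in which $\ell$ is a consequence of $g\ell,\ell_1,\dots,\ell_k$. Let $\ell_i$ escape through $\Delta_i$, with $\overline\Delta_i\subset\Omega(g^-,\delta)$, and put $\Delta'=\Delta_0\cup\dots\cup\Delta_k$. By Lemma \ref{lem:pi}, the sets $g^m\overline{\Delta'}$ accumulate only at points within angle $\delta$ of $g^+$. These points lie in the open set $\Omega(\eta,2\delta)$. Hence for some $m_0$, this set contains the closure of $\bigcup_{m\ge m_0}g^m\overline{\Delta'}$.

Let $\Delta$ be the union of the $g^m\Delta'$ for $m\ge m_0$, the $g^m\Delta_0$ for $0\le m<m_0$, and finitely many subcomplexes with closure in $\Omega(\eta,\delta)$ through which the loops $g^m\ell_i$, $0\le m<m_0$, escape. For every $n$, the loop $\ell$ is a consequence in $\Delta$ of $g^n\ell$ and of finitely many loops that escape through $\Delta$. For large $n$, the loop $g^n\ell$ is outside any given finite set.
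\end{proof}

\section{The reflected space}\label{sec:reflect}

In this section we enlarge $Z$ to a space whose boundary resembles $\G\cup\partial Z$ near $\partial Z$.

\subsection{Construction}

For a vertex $v$ of $\G$, take the smallest simplex of $M$ containing $v$, and let $K_v\subset Z$ be the closed convex hull of the image of its vertex set. These sets are compact and lie at uniformly bounded Hausdorff distance from the points $\iota(v)$. Since $\G$ refines a barycentric subdivision, \emph{the sets $K_v$ and $K_{v'}$ are nested whenever $v$ and $v'$ are adjacent}.

Let $W$ be the right-angled Coxeter group defined by the $1$--skeleton of $\G$, and let $\Sigma$ be its Davis complex, a CAT(0) cube complex with vertex set $W$. Each hyperplane $\hh$ of $\Sigma$ has a type $v\in\G$, and we put $K_\hh=K_v$. For a cube $c$, let $K_c$ be the intersection of the sets $K_\hh$ over the hyperplanes meeting $c$. Thus $K_c=Z$ if $c$ is a vertex. Define
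\[
X=\bigcup_c K_c\times c\ \subset\ Z\times\Sigma,
\]
with the induced length metric, and identify $Z$ with $Z\times\{1\}$. The part of $X$ over the open cubes meeting a hyperplane $\hh$ is a product $(\text{wall})\times(0,1)$, which we call the \emph{strip} of $\hh$.

\begin{lemma}\label{lem:cat0}
The space $X$ is a proper CAT(0) space on which $G=W\rtimes G_0$ acts geometrically. Closed strips are convex, and so are the two components of the complement of a strip.
\end{lemma}

\begin{proof}
The construction makes sense for any complete CAT(0) space $Z$, any finite CAT(0) cube complex, and any nonempty closed convex sets $K_\hh$ that are nested for crossing hyperplanes. We show by induction on the number of hyperplanes that it gives a complete CAT(0) space.

Fix $\hh$. By induction, the two sides of its strip are CAT(0). Consider the product of the projection $Z\to K_\hh$ with the cubical projection of one side of $\hh$ to the adjacent copy of $\hh$. The second map sends each cube $c$ to a cube $c'$ with $K_c\subset K_{c'}$. The first sends $K_{c'}$ into $K_{c'}\cap K_\hh$, since $K_{c'}$ and $K_\hh$ are nested. So each side admits a $1$--Lipschitz retraction onto the adjacent end of the strip, and this end is convex. Now apply the gluing theorem \cite[II.11.1]{BH}.

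Exhausting $\Sigma$ by finite convex subcomplexes shows that $X$ is CAT(0) and gives the convexity statements. The family $\{K_v\}$ is locally finite and $G_0$--invariant. Hence $X$ is locally compact and the action of $G$ is proper and cocompact.
\end{proof}

It follows that a geodesic ray from $o$ that enters a strip crosses it and never returns.

Let $X^\hh$ be the side of the strip of $\hh$ not containing $o$. For $w\in W$, let $X_w$ be the intersection of the sets $X^\hh$ over the hyperplanes separating $1$ from $w$, and put
\[
\Lambda_w=\partial X_w\subset\partial X .
\]
Thus $\Lambda_1=\partial X$. If $u$ is the vertex of the carrier of $\hh$ nearest to $1$, and $\hh$ has type $v$, then $X^\hh=X_{uv}$.

\subsection{Basic properties of $\partial X$}

We use the absence of induced $4$--cycles in the following form. Suppose two disjoint hyperplanes, of types $v$ and $v'$, are dual to edges at a vertex $u$. A hyperplane crossing both of them crosses the intersection of their carriers. This intersection is a single cube at $u$, because the common neighbors of $v$ and $v'$ span a simplex.

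\begin{lemma}\label{lem:null}
Let $\epsilon>0$.
\begin{enumerate}
\item All but finitely many of the sets $\Lambda_w$ have diameter less than $\epsilon$.
\item For all but finitely many vertices $v$ of $\G$, the set $\Lambda_v$ lies within $\epsilon$ of $\iota(v)$ in $\overline X$.
\item The set $\Lambda_v$ is disjoint from $\partial Z$. It is disjoint from $\Lambda_{v'}$ unless $v'$ is equal or adjacent to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hh$, $u$ and $v$ be as above. We claim that every geodesic $c$ from $o$ to $X^\hh$ passes within a uniformly bounded distance of $K_v\times\{u\}$.

Let $\mathcal S$ be the set of hyperplanes separating $1$ from $u$. The geodesic crosses all of their strips before it enters the strip of $\hh$. Any other strip that it enters before then belongs to a hyperplane crossing $\hh$. Let $t_0$ be the time at which it finishes crossing the strips of $\mathcal S$, say with that of $\mathfrak s$. (If $\mathcal S$ is empty, take $t_0=0$.) Then $\mathfrak s$ is dual to an edge at $u$. A hyperplane outside $\mathcal S$ whose strip was entered before $t_0$ crosses both $\mathfrak s$ and $\hh$. So the $\Sigma$--coordinate of $c(t_0)$ lies in a cube at $u$ whose hyperplanes cross $\hh$. This coordinate does not change until the first time $t_1\ge t_0$ at which $c$ is in the closed strip of a hyperplane equal to or crossing $\hh$. At that time the $Z$--coordinate lies in $K_{v'}$ for some $v'$ equal or adjacent to $v$. This proves the claim.

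Only finitely many of the sets $K_v\times\{u\}$ meet a given ball. So the claim gives (2), and shows that all but finitely many $\partial X^\hh$ have diameter less than $\epsilon$. Since $w$ is determined by the hyperplanes separating it from $1$, we get (1).

The bound in the claim holds for every choice of $o\in Z$. Hence the distance to $X_v$ is unbounded on every ray in $Z$, and $\Lambda_v\cap\partial Z=\emptyset$. Finally, let $v,v'$ be distinct and not adjacent, and suppose that $\Lambda_v$ meets $\Lambda_{v'}$. Geodesics joining two asymptotic rays in $X_v$ and $X_{v'}$ cross both strips. So the two strips contain pairs of points at bounded distance that tend to infinity. Their $\Sigma$--coordinates tend to infinity as well, since $K_v$ is compact and $v$ has finitely many neighbors. Therefore infinitely many hyperplanes cross both carriers, which is impossible.
\end{proof}

Fix $w\in W$. The vertices $v$ with $|wv|<|w|$ span a simplex $\sigma$. For $v\notin\sigma$ put $L_v=w^{-1}\Lambda_{wv}$, a subset of $\Lambda_v$. A ray from $o$ in $w^{-1}X_w$ either stays in $Z$ or crosses an adjacent strip, so
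\begin{equation}\label{eq:decomp}
w^{-1}\Lambda_w=\partial Z\cup\bigcup_{v\notin\sigma}L_v .
\end{equation}
If $v_1,\dots,v_k$ span a simplex of $\G_\sigma$, then the convex sets $X_{wv_i}$ intersect in $X_{wv_1\cdots v_k}$. Hence
\begin{equation}\label{eq:inter}
L_{v_1}\cap\dots\cap L_{v_k}=w^{-1}\Lambda_{wv_1\cdots v_k}\neq\emptyset .
\end{equation}
By Lemma \ref{lem:null}, the family $\{L_v\}$ has nerve $\G_\sigma$, is locally finite away from $\partial Z$, and accumulates at every point of $\partial Z$.

For an open set $O\subset\overline Z$, define
\[
S_w(O)=(O\cap\partial Z)\cup\bigcup_{v\in\G_\sigma[O]}L_v ,\qquad S(O)=S_1(O).
\]
As $O$ runs over the open neighborhoods of $\xi\in\partial Z$, Lemma \ref{lem:null} shows that the sets $S(O)$ form a neighborhood basis of $\xi$ in $\partial X$.

There are two kinds of points in $\partial X$. If the ray from $o$ to a point crosses finitely many strips, then the point lies in a $W$--translate of $\partial Z$. Otherwise we call the point \emph{deep}. Entering a strip is an open condition on rays. So by Lemma \ref{lem:null}(1), a deep point has a neighborhood basis consisting of sets $\Lambda_w$.

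\begin{proposition}\label{prop:peano}
Every $\Lambda_w$ is connected, and $\partial X$ is locally connected.
\end{proposition}

\begin{proof}
Suppose $f\colon\Lambda_{w_0}\to\{0,1\}$ is continuous and not constant. By Lemma \ref{lem:null}(1), there is a longest $w$ such that $X_w\subset X_{w_0}$ and $f$ is not constant on $\Lambda_w$. Then $f$ is constant on each $wL_v$. Since $\G_\sigma$ is connected, \eqref{eq:inter} shows that $f$ is constant on their union. This union is dense in $\Lambda_w$, a contradiction.

In particular, deep points have arbitrarily small connected neighborhoods. Let $\xi\in\partial Z$, and let $O'\subset O$ be as in Lemma \ref{lem:local}. The union of the $\Lambda_v$ over a component of $\G[O]$ is connected, and for one component its closure in $S(O)$ contains $S(O')$. Thus every point has arbitrarily small connected neighborhoods.
\end{proof}

\subsection{Coverings}

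Let $\widetilde S$ be a covering of $S_w(O)$ that is trivial over each $L_v$. It induces a covering $\widetilde S^\flat$ of $\G_\sigma[O]$. The fiber over $v$ is the set of sections over $L_v$, and sections over adjacent vertices are joined if they agree on the connected set \eqref{eq:inter}. Call a covering of $\G_\sigma[O]$ \emph{trivial at infinity} if every $\zeta\in O\cap\partial Z$ has a neighborhood $O_\zeta\subset O$ such that the covering is trivial over $\G_\sigma[O_\zeta]$.

\begin{lemma}\label{lem:flat}
With the above notation:
\begin{enumerate}
\item $\widetilde S^\flat$ is trivial at infinity.
\item If $\widetilde S^\flat$ has trivial holonomy on every loop, then $\widetilde S$ is trivial over every connected subset of $S_w(O)$.
\item Every double covering of $\G_\sigma[O]$ that is trivial at infinity is of the form $\widetilde S^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
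(1) The covering $\widetilde S$ is trivial over some $S_w(O_\zeta)$.

(2) A section of $\widetilde S^\flat$ defines a continuous section of $\widetilde S$ over $\bigcup L_v$. Given $\zeta$, choose $O_\zeta$ as in (1) and missing $\iota(\sigma)$, and take $O'_\zeta\subset O_\zeta$ from Lemma \ref{lem:local}. Over all the $L_v$ with $v\in\G[O'_\zeta]$, the section lies in a single sheet of the trivialization. So it extends continuously to $S_w(O)$. Under our hypothesis, every point of $\widetilde S^\flat$ lies on a section. Every local sheet of $\widetilde S$ lies partly over some $L_v$, so every point of $\widetilde S$ also lies on a section. This proves (2).

(3) Glue trivial double coverings of the sets $L_v$ according to the given covering. The result is trivial over $S_w(O_\zeta)-\partial Z$ for each $\zeta$. Two such trivializations differ by a function that is constant on the components of $\G_\sigma[O_\zeta\cap O_{\zeta'}]$. By Lemma \ref{lem:local}, this function is constant near each point of $O_\zeta\cap O_{\zeta'}\cap\partial Z$. So the covering extends over $O\cap\partial Z$.
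\end{proof}

We can now prove our criterion.

\begin{theorem}\label{thm:criterion}
Let $X$ be the space constructed from $Z$ and $\G$.
\begin{enumerate}
\item If every basic loop escapes away from every point of $\partial Z$, then $\partial X$ is simply connected and locally simply connected.
\item Let $O$ be an open neighborhood of $\xi\in\partial Z$. Suppose there are basic loops $\ell_k$ converging to $\xi$ and classes $c_k\in H^1(\G;\Z/2)$ such that $c_k(\ell_k)\neq0$, and each $c_k$ vanishes on all but finitely many basic loops of $\G[O]$. Then $\partial X$ is not locally simply connected at $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) First we show that every covering of every $\Lambda_{w_0}$ is trivial. If one is not, then by Lemma \ref{lem:null}(1) there is a longest $w$ with $X_w\subset X_{w_0}$ such that it is nontrivial over $\Lambda_w$. Translating by $w^{-1}$, we obtain a covering $\widetilde S$ of the set \eqref{eq:decomp} that is trivial over each $L_v$. By Lemma \ref{lem:puncture}, $\widetilde S^\flat$ extends to $\G$. By Lemma \ref{lem:flat}(1) and compactness of $\partial Z$, its holonomy is trivial on all but finitely many basic loops. Every basic loop escapes, so the holonomy is trivial on all of them. By Lemma \ref{lem:flat}(2), $\widetilde S$ is trivial, a contradiction.

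This verifies the condition of Lemma \ref{lem:cover} at deep points. It remains to verify it at a point $\xi\in\partial Z$. Let $O$ be an open neighborhood of $\xi$.

We claim that $\xi$ has a neighborhood $O_1$ such that every basic loop in $\G[O_1]$ escapes through a subcomplex with closure in $O$. If not, there are counterexamples $g_n\ell$, with $\ell$ fixed, $g_no\to\xi$ and $g_n^{-1}o\to\eta$. Choose $\delta$ so that $O$ contains the closed angular $\delta$--ball about $\xi$. Let $\ell$ escape through $\Delta$, with $\overline\Delta\subset\Omega(\eta,\delta)$. By Lemma \ref{lem:pi}, $g_n\overline\Delta\subset O$ for large $n$. This proves the claim.

Take $O_1'\subset O_1$ from Lemma \ref{lem:local}, and let $\widetilde S$ be any covering of $S(O)$. It is trivial over each $\Lambda_v$, so $\widetilde S^\flat$ is defined. If $\overline\Delta\subset O$, then $\widetilde S^\flat$ has trivial holonomy on all but finitely many basic loops of $\Delta$, by Lemma \ref{lem:flat}(1) and compactness. So its holonomy is trivial on the basic loops of $\G[O_1]$, and hence on all loops of $\G[O_1']$. By Lemma \ref{lem:flat}(2), $\widetilde S$ is trivial over a connected neighborhood of $\xi$ in $S(O_1')$, chosen independently of $\widetilde S$.

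Thus $\partial X$ is locally simply connected. Since it has no nontrivial covering, it is simply connected.

(2) By Lemma \ref{lem:local}, the double covering of $\G[O]$ defined by $c_k$ is trivial at infinity. By Lemma \ref{lem:flat}(3), it is induced by a covering of $S(O)$. If $\partial X$ were locally simply connected at $\xi$, all these coverings would be trivial over a single neighborhood $S(O')$. Every $c_k$ would then vanish on the loops of $\G[O']$. But $\ell_k\subset\G[O']$ for large $k$.
\end{proof}

\section{A family of CAT(0) spaces}\label{sec:family}

\subsection{A slightly distorted subgroup}

Let $\kappa(k)=\lfloor\log_2\log_2(k+3)\rfloor$ and
\[
\varphi(m)=\Big\lceil\sum_{k=1}^{|m|}\frac1{\kappa(k)}\Big\rceil .
\]
This function on $\Z$ is computable, even and subadditive. It vanishes only at $0$, and its sublevel sets have at most exponential size. By a theorem of Ol'shanskii \cite{Ol}, for any such function there are a finitely presented group $Q$ and an element $\bar a\in Q$ such that the word length of $\bar a^m$ equals $\varphi(m)$ up to multiplicative constants.

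By the Rips construction \cite{Ri}, in the form \cite[II.5.45]{BH}, we have $Q=A/N$, where $N$ is finitely generated and $A$ is the fundamental group of a finite, negatively curved, piecewise hyperbolic $2$--complex. Collapsing free faces preserves the link condition. So we may assume that the universal cover $\cA$ is geodesically complete \cite[II.5.10]{BH}. Since $Q$ has a distorted cyclic subgroup, it is not hyperbolic. Hence $A$ is non-elementary and $N$ is infinite, and so every $N$--orbit in $\partial\cA$ is dense.

Fix a point $*\in\cA$ and a lift $a\in A$ of $\bar a$, and put
\[
D(m)=d(N*,\,Na^m*).
\]
For large $|m|$, this is comparable to $\varphi(m)$. We will use two consequences. There is $c>0$ such that
\begin{equation}\label{eq:D}
D(m)=o(|m|),\qquad\text{and}\qquad D(i!)\ge c\,\frac{i!}{\log i}\ \text{ for large } i .
\end{equation}

Write $\|b\|$ for the translation length of $b\in A$.

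\begin{lemma}\label{lem:length}
For every $\lambda>0$ there are $b_m\in Na^m$ with $\|b_m\|/|m|\to\lambda$ as $|m|\to\infty$.
\end{lemma}

\begin{proof}
Take an element of $Na^m$ that moves $*$ by $D(m)$, and multiply it by a power of a fixed hyperbolic element of $N$. By \eqref{eq:D}, we can arrange that the product $b$ moves $*$ by $\lambda|m|+o(|m|)$. For all $\omega,\omega'\in\partial\cA$, some $f\in N$ satisfies $f\omega\ne\omega'$. By compactness, we can choose $f$ from a fixed finite subset of $N$ so that the Gromov product of $fb*$ and $(fb)^{-1}*$ at $*$ is bounded independently of $m$. Then $\|fb\|=d(*,b*)+O(1)$.
\end{proof}

\subsection{The spaces $Z_\beta$}

Consider the groups
\[
P=A\times A\times\langle e,t\rangle,\qquad E=A\times1\times\langle t\rangle,\qquad F=A\times A\times\langle e\rangle ,
\]
where $\langle e,t\rangle\cong\Z^2$. Let
\[
G_0=\big\langle P,\,q\ \big|\ [E,\,qFq^{-1}]=1\big\rangle .
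\]
This is the fundamental group of a graph of groups with two vertex groups, $P$ and $E\times qFq^{-1}$, joined by two edges with groups $E$ and $F$.

Let $e$ and $t$ act on $\R^2$ by unit translations making an angle $\beta\in(0,\pi/2]$. Then $P$, $E$ and $F$ act geometrically on
\[
\cP=\cA\times\cA\times\R^2,\qquad \cE=\cA\times\{*\}\times\R t,\qquad \cF=\cA\times\cA\times\R e .
\]
Each of $\cE$ and $\cF$ is a metric factor of $\cP$. Let $Z_\beta$ be the corresponding tree of spaces. Its vertex spaces are the translates of $\cP$, called \emph{blocks}, and the translates of $\cM=\cE\times\cF$, called \emph{bridges}. A \emph{collar} $\cE\times[0,1]$ joins $\cE\subset\cP$ to a fiber of $\cM$, and a collar $\cF\times[0,1]$ joins a fiber of $\cM$ to $q\cF\subset q\cP$. The remaining collars are the translates of these two.

By \cite[II.11]{BH}, $Z_\beta$ is a proper CAT(0) space on which $G_0$ acts geometrically, and every connected union of vertex spaces and collars is convex. We take $o=(*,*,0)\in\cP$. A unit vector of $\R^2$ will also denote the corresponding point of $\partial\cP$.

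\subsection{The basic loops}

Put
\[
L=N\times N\times\langle e\rangle,\qquad h=(a,a,t),\qquad H=\langle L,h\rangle,\qquad J=\langle L,\,qLq^{-1}\rangle .
\]
The \emph{height} of an element of $P$ is its exponent of $t$. The subgroup $L$ is normal in $H$, and the elements of $H$ of height $m$ form the coset
\[
h^mL=Na^m\times Na^m\times\langle e\rangle t^m .
\]
Define
\[
\widehat G=\big\langle G_0,\,x,\,d\ \big|\ [x,L]=1,\ [d,J]=1,\ x=d\cdot q^{-1}dq\cdot hxh^{-1}\big\rangle .
\]
This group is finitely presented because $N$ is finitely generated. It maps onto $G_0$ by killing $x$ and $d$. Let $\G$ be the complex of Section \ref{sec:complex}; it does not depend on $\beta$.

As basic loops we take the translates $x_\gamma$ and $d_\gamma$, $\gamma\in G_0$, of two loops representing $x$ and $d$. The relations give the following.
\begin{itemize}
\item[R1:] The free homotopy class of $x_\gamma$ depends only on $\gamma L$, and that of $d_\gamma$ only on $\gamma J$.
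\item[R2:] Each of the loops $x_\gamma,\ x_{\gamma h},\ d_\gamma,\ d_{\gamma q^{-1}}$ is a consequence of the other three.
\end{itemize}

\begin{lemma}\label{lem:dense}
The attracting points of hyperbolic elements of $H$ are dense in $\partial\cP$. Those of $L$ are dense in $\partial\cF$.
\end{lemma}

\begin{proof}
The attracting point of $(b,b',e^it^m)$ is determined by $b^+$, $b'^+$ and the direction of the vector $(\|b\|,\|b'\|,ie+mt)$. By Lemma \ref{lem:length}, the elements of $H$ realize a dense set of directions in $\R_{>0}^2\times\R^2$. Using powers of one element of $N$, we see that the elements of $L$ realize a dense set of directions in $\R^2_{>0}\times\R e$. Conjugating by $N\times N$ moves $(b^+,b'^+)$ through a dense subset of $\partial\cA\times\partial\cA$.
\end{proof}

\section{Application: two boundaries of one group}\label{sec:application}

Let $X_\beta$ be the space constructed from $Z_\beta$ and $\G$ in Section \ref{sec:reflect}. By Lemma \ref{lem:cat0}, the group $G=W\rtimes G_0$ acts geometrically on every $X_\beta$. Part (1) of the Main Theorem is Proposition \ref{prop:peano}. We now prove parts (2) and (3).

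\subsection{$\partial X_\beta$ is locally simply connected for $\beta<\pi/8$}

By Theorem \ref{thm:criterion}(1), it suffices to show that the basic loops escape away from every $\eta\in\partial Z_\beta$. We first find points opposite to $\eta$.

\begin{lemma}\label{lem:antipode}
Let $\eta\in\partial Z_\beta$, let $n\in\R^2$ be a unit vector and let $\epsilon>0$. There is $\xi\in\partial\cP$ with $\angle(\eta,\xi)=\pi$ and $\angle(\xi,n)<\pi-\angle(\eta,n)+\epsilon$.
\end{lemma}

\begin{proof}
By C2, we can choose $y\in\cP$, on no collar, with $\angle_y(\eta,n)>\angle(\eta,n)-\epsilon$. The ray from $y$ to $\eta$ starts in $\cP$, which is geodesically complete. Extend it backwards in $\cP$ to a line, with other end $\xi$. Since $\R n$ is a factor of $\cP$, we have $\angle(\xi,n)=\pi-\angle_y(\eta,n)$.
\end{proof}

Say that $\eta$ is \emph{far from} a subset of $\partial Z_\beta$ if it makes an angle greater than $\beta$ with each point of that subset.

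\begin{lemma}\label{lem:far}
If $\eta$ is far from $\gamma\,\partial\cE$, then $d_\gamma$ escapes away from $\eta$.
\end{lemma}

\begin{proof}
We may take $\gamma=1$. The blocks $j\cP$, $j\in qLq^{-1}$, are joined to $\cM$ by distinct collars, and $j\,\partial\cE=\partial\cE$ for all of them. Choose $j$ so that a given ray from $\cM$ to $\eta$ does not enter the collar of $j\cP$. Since $\eta\notin\partial\cE$, convexity shows that the ray from any $y\in j\cE$ to $\eta$ starts by crossing this collar.

We claim that for some $y$ this ray makes an angle at least $\beta$ with $j\cE$. Let $b$ be a Busemann function of $\eta$. If the claim fails, then at every point of $j\cE$ there is a direction in $j\cE$ along which $b$ decreases at a rate greater than $\cos\beta$. Fix $y_0\in j\cE$. The minimum of $b+\cos\beta\cdot d(y_0,\cdot)$ on any ball of $j\cE$ about $y_0$ is then attained on its sphere. Letting the radius tend to infinity and using convexity of $b$, we get a ray in $j\cE$ along which $b$ has slope at most $-\cos\beta$. By C2, its endpoint is within angle $\beta$ of $\eta$. This contradiction proves the claim.

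Travel from $\eta$ to such a point $y$. On arrival, let $s$ be the speed in the factor $\cA$ of $j\cE$, let $\tau$ be the velocity along $t$, and let $\nu$ be the speed across the collar. Then $|\tau|\le\cos\beta$ and $\nu\ge\sin\beta$. The vector $(\tau/\cos\beta)e$ has component $\tau$ along $t$, and its component orthogonal to $t$ has length $|\tau|\tan\beta\le\nu$. Continue into $j\cP$ with this Euclidean velocity, prolonging the geodesic in the first factor $\cA$ at speed $s$, and moving in the second factor at speed $\sqrt{\nu^2-\tau^2\tan^2\beta}$. The union of $j\cP$ and the collar has $\cE$ as a factor, and our path is geodesic in both factors. So we obtain a geodesic line from $\eta$ to a point of $j\,\partial\cF$.

By Lemma \ref{lem:dense} and C1, for each $\delta$ there is a hyperbolic $g\in jLj^{-1}\subset J$ with $g^+\in\Omega(\eta,\delta)$. By R1, $d_1$ is homotopic to $gd_1$. Apply Lemma \ref{lem:chain} with $k=0$.
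\end{proof}

The next lemma is the only place where we need $\beta$ to be small.

\begin{lemma}\label{lem:d}
If $\beta<\pi/8$, then every $d_\gamma$ escapes away from every $\eta$.
\end{lemma}

\begin{proof}
We may take $\gamma=q^{-1}$. By Lemma \ref{lem:far}, we may assume that $\angle(\eta,u_0)\le\beta$ for some $u_0\in q^{-1}\partial\cE$.

Write $\cP=\cF\times\R n$, where $n$ is the unit vector orthogonal to $e$ with $\angle(n,t)=\pi/2-\beta$. Consider the union of $\cP$, the bridges $t^mq^{-1}\cM$, and the collars joining them. It is convex, and it is the product of $\cF$ with a line to which a copy of $\cE$ has been attached by an interval at each height $m$. The boundary of this copy of $\cE$ is $B_m=t^mq^{-1}\partial\cE$, and $pq^{-1}\partial\cE=B_m$ for every $p\in P$ of height $m$. The product structure shows that for $u\in B_m$,
\begin{equation}\label{eq:angles}
\angle(u,\pm n)=\pi,\qquad \angle(u,B_{m'})=\pi\ \ (m'\ne m),\qquad \angle(u,\partial\cP)\ge\pi/2 .
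\end{equation}

Let $\mathcal D$ consist of the loops $d_p$ with $p\in H$ and the loops $d_{pq^{-1}}$ with $p\in H-L$. Since $P$ preserves $\partial\cE$, Lemma \ref{lem:far} shows that all loops of $\mathcal D$ escape away from any point that is far from $\partial\cE$ and from every $B_m$ with $m\neq0$. We need two kinds of such points.
\begin{itemize}
\item The point $\eta$. Applying \eqref{eq:angles} to $u_0\in B_0$ gives $\angle(\eta,\partial\cE)\ge\pi/2-\beta$ and $\angle(\eta,B_m)\ge\pi-\beta$.
\item Any $\zeta\in\partial\cP$ within angle $2\beta$ of $n$ or $-n$. Here $\angle(\zeta,B_m)\ge\pi/2$. Since $\angle(\pm n,\partial\cE)=\pi/2-\beta$, we also have $\angle(\zeta,\partial\cE)\ge\pi/2-3\beta>\beta$.
\end{itemize}

By \eqref{eq:angles}, $\angle(\eta,n)\ge\pi-\beta$. So Lemma \ref{lem:antipode} gives $\xi\in\partial\cP$ with $\angle(\eta,\xi)=\pi$ and $\angle(\xi,n)<2\beta$. The angle with $n$ is continuous on $\partial\cP$. By Lemma \ref{lem:dense}, for each $\delta$ there is a hyperbolic $g\in H$ with $g^+\in\Omega(\eta,\delta)$ and $\angle(g^+,n)<2\beta$. Then $g$ has height $m>0$ and $\angle(g^-,-n)<2\beta$.

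By R1 and R2, the loop $x_h$ is a consequence of $gx_h$ and of the loops $d_{h^i}$ and $d_{h^iq^{-1}}$ with $1\le i\le m$. These last loops belong to $\mathcal D$, as do their images under positive powers of $g$. So they all escape away from $\eta$ and from $g^-$. By Lemma \ref{lem:chain}, $x_h$ escapes away from $\eta$.

The same argument with $-n$ in place of $n$ shows that $x_1$ escapes away from $\eta$. It uses only the loops $d_{h^i}$ and $d_{h^iq^{-1}}$ with $i\le-1$. The loop $d_1$ lies in $\mathcal D$. By R2, $d_{q^{-1}}$ escapes away from $\eta$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (2)]
Fix $\eta$ and $\delta$. By Lemmas \ref{lem:antipode} and \ref{lem:dense}, there is a hyperbolic $g\in H$ with $g^+\in\Omega(\eta,\delta)$. By R1 and R2, $x_1$ is a consequence of $gx_1$ and finitely many loops $d_\gamma$. By Lemmas \ref{lem:d} and \ref{lem:chain}, $x_1$ escapes away from $\eta$. Translating, the same holds for every $x_\gamma$. Now apply Theorem \ref{thm:criterion}(1).
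\end{proof}

\subsection{$\partial X_{\pi/2}$ is not locally simply connected}

Let $\beta=\pi/2$ and $Z=Z_{\pi/2}$. Let $O\subset\overline Z$ be the set of points further than $1$ from $o$ whose geodesic from $o$ is, at time $1$, at distance less than $1/2$ from the translate $t\cdot o$. This is an open neighborhood of the point $t\in\partial\cP$. Put $u_i=i!$. For each large $k$ we will construct a class $c_k$ as in Theorem \ref{thm:criterion}(2).

By the presentation of $\widehat G$, a class in $H^1(\G;\Z/2)$ is a pair of functions $\mathsf x\colon G_0/L\to\Z/2$ and $\mathsf d\colon G_0/J\to\Z/2$ with
\begin{equation}\label{eq:cocycle}
\mathsf x(\gamma)+\mathsf x(\gamma h)=\mathsf d(\gamma)+\mathsf d(\gamma q^{-1})\qquad\text{for all }\gamma\in G_0.
\end{equation}
Call the cosets $\gamma H$ \emph{sheets}, the cosets $\gamma L$ \emph{levels}, and the cosets $\gamma J$ \emph{junctions}. The levels of a sheet are ordered like the integers. Form a graph whose vertices are the sheets and the junctions. For each level $\gamma L$, it has an \emph{exit} edge from $\gamma H$ to $\gamma J$ and an \emph{entrance} edge from $\gamma H$ to $\gamma q^{-1}J$.

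\begin{lemma}\label{lem:forest}
This graph is a forest.
\end{lemma}

\begin{proof}
Let $N_1=N\times1\times1\subset P$. Since $\bar a$ has infinite order, $H\cap E=N_1$. Also $H\cap F=L$. The subgroup $N_1\times qLq^{-1}$ of the other vertex group of $G_0$ meets the edge groups in the same two subgroups. By the normal form theorem for graphs of groups,
\[
\langle H,q\rangle=\big\langle H,\,q\ \big|\ [N_1,\,qLq^{-1}]=1\big\rangle .
\]
The displayed relations hold in $J$. So $\langle H,q\rangle$ is also the fundamental group of the graph of groups with vertex groups $H$ and $J$ and two edges, which identify $L\subset H$ with $L\subset J$ and with $qLq^{-1}\subset J$. Each component of our graph is a copy of its Bass--Serre tree.
\end{proof}

We now choose a set of \emph{active} junctions, moving outward from the sheet $H$ in this forest. Each active junction gets a \emph{rank} $i\ge k$ and a \emph{sign} $\pm$. To start, $h^{\pm u_k}J$ is active, with rank $k$ and sign $\pm$. Suppose a junction has been made active, with rank $i$ and sign $\pm$. For each of its edges other than the one by which we reached it, we do the following.
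\begin{itemize}
\item If it is the exit edge of $\gamma L$, we make $\gamma h^{\mp2u_i}J$ active, with rank $i$ and sign $\mp$.
\item If it is the entrance edge of $\gamma L$, we make $\gamma h^{u_{i+1}}J$ active, with rank $i+1$ and sign $+$.
\end{itemize}
By Lemma \ref{lem:forest}, every sheet is adjacent to either zero or two active junctions. Let $\mathsf d$ be $1$ exactly on the active junctions. On a sheet adjacent to active junctions at levels $m<m'$, let $\mathsf x$ be $1$ exactly on the levels in $(m,m']$. On all other sheets let $\mathsf x$ be $0$. Then \eqref{eq:cocycle} holds, and we obtain a class $c_k$. Its \emph{support} is the set of $\gamma$ with $\mathsf x(\gamma)\ne0$ or $\mathsf d(\gamma)\neq0$.

\begin{proposition}\label{prop:drift}
If $k$ is large, then only finitely many $\gamma$ in the support of $c_k$ satisfy $\gamma o\in O$.
\end{proposition}

\begin{proof}
\emph{Regions.} Remove the open $\cF$--collars from $Z$, and call the remaining components \emph{regions}. The region containing $\cP$ is a convex product
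\[
\cR=\cA\times\R t\times\cL .
\]
Here $\cL$ is a tree of spaces. It has a piece $\cA\times\R e$ for each block and a piece $\cF$ for each bridge, joined by unit intervals at orbit points. We call the piece coming from $\cP$ the \emph{first piece}. Thus $\cF\subset\cP$ is the product of $\cA$, $\{0\}$ and the first piece. Since $e$ is orthogonal to $t$, the stabilizer
\[
A\times\langle t\rangle\times\big((A\times\langle e\rangle)*qFq^{-1}\big)
\]
of $\cR$ acts factor by factor. It contains $H$ and
\[
J=N\times1\times\big((N\times\langle e\rangle)*qLq^{-1}\big).
\]
We again call the exponent of $t$ the height.

Let $\gamma$ be in the support. Reading along the path that leads to it in the forest, we get
\[
\gamma=\rho_k\,q\,\rho_{k+1}\,q\cdots q\,\rho_n,\qquad\rho_i\in\langle H,J\rangle ,
\]
with the following properties.
\begin{enumerate}
\item[(a)] For $i<n$, the element $\rho_i$ has height $\pm u_i$ and its first coordinate lies in $Na^{\pm u_i}$. The height of $\rho_n$ lies in $[-u_n,u_n]$.
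\item[(b)] The syllables in $qFq^{-1}$ of the last coordinate of $\rho_i$ lie in $qLq^{-1}$.
\item[(c)] For $i>k$, either $i=n$ and $\rho_n\in H$ has positive height, or the last coordinate of $\rho_i$ begins with a syllable in $Na^{u_i}\times\langle e\rangle$.
\end{enumerate}
Properties (a) and (b) are immediate from the construction. Outside the first case of (c), we have $\rho_i=h^{u_i}j_1h^{m_1}j_2\cdots$, where the $m_r$ are nonzero, the $j_r$ lie in $J$, and each $j_r$ that is followed by a power of $h$ lies outside $L$. The last coordinate of such a $j_r$ has a syllable in $qFq^{-1}$. Since $a^{m_r}\notin N$, none of these syllables cancels. This gives (c).

Let $g_k=1$ and $g_{i+1}=g_i\rho_iq$. The geodesic from $o$ to $\gamma o$ passes through the regions $g_k\cR,\dots,g_n\cR$ in order. For $i<n$, it leaves the $i$-th region from the bridge $g_i\rho_i\cM$, crosses a collar, and enters the next region at a point $z_{i+1}\in g_{i+1}\cF$. We use $g_i$ to identify the $i$-th region with $\cR$. Let $s_i,\tau_i,\lambda_i$ be the speeds of the geodesic in the three factors of this region, so that
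\[
s_i^2+\tau_i^2+\lambda_i^2=1 .
\]
Assume that $\gamma o\in O$. Then $s_k^2+\lambda_k^2\le1/4$. We will show by induction that
\begin{equation}\label{eq:leak}
s_{i+1}^2+\lambda_{i+1}^2\le\lambda_i^2\qquad(k\le i<n).
\end{equation}
Observe that whenever $s_i^2+\lambda_i^2\le1/4$ we have $\tau_i\geq1/2$. By (a), the geodesic then spends time at most $2u_i$ in the $i$-th region.

\emph{Leaving a region.} Let $\mu_i$ be the speed of the $\cF$--component of the geodesic in the collar after the $i$-th region. Move the point at which the geodesic enters this collar forward along that component. The segment in the collar shortens at rate $\mu_i$. In the region, only the $\cL$--coordinate of this point changes, so the segment there lengthens at rate at most $\lambda_i$. By minimality,
\[
\mu_i\le\lambda_i .
\]
Suppose \eqref{eq:leak} is known for all smaller indices. Then each collar so far has been crossed in time at most $2$, and the geodesic reaches $z_{i+1}$ at a time
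\[
T_{i+1}\le\sum_{r\le i}(2u_r+2)\le8u_i .
\]
By \eqref{eq:D}, for $k$ large this gives
\begin{equation}\label{eq:time}
T_{i+1}\le\tfrac12D(u_{i+1}).
\end{equation}
By (b), the $\cL$--coordinate entered the piece of the bridge $g_i\rho_i\cM$ at a point of the orbit $Lo\subset\cF$, in the coordinates given by $g_{i+1}$. So $z_{i+1}$ lies within $T_{i+1}$ of $Lo$.

\emph{Entering a region.} By (c), the $\cL$--component of the geodesic in the $(i+1)$-st region either stays in the first piece, or leaves it at a point whose $\cA$--coordinate lies in $Na^{u_{i+1}}*$. By \eqref{eq:time}, this component is not yet at such a point at $z_{i+1}$. So for a short time, the first and third components of the geodesic together form a geodesic in $\cF$, of speed $(s_{i+1}^2+\lambda_{i+1}^2)^{1/2}$. Move $z_{i+1}$ forward along it. The segment in the region shortens at a rate equal to this speed, and the segment in the collar lengthens at rate at most $\mu_i$. Hence $s_{i+1}^2+\lambda_{i+1}^2\le\mu_i^2$. This proves \eqref{eq:leak}.

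\emph{Adding up.} Let $k<i<n$. In the $i$-th region, the first coordinate of the geodesic starts within $T_i$ of $N*$. By (a), it ends in $Na^{\pm u_i}*$. By \eqref{eq:time}, it travels at least $\frac12D(u_i)$, in time at most $2u_i$. So $s_i\ge c/(4\log i)$ by \eqref{eq:D}. Summing \eqref{eq:leak}, we obtain
\[
\frac14\ \ge\ \lambda_k^2\ \ge\ \sum_{k<i<n}s_i^2\ \ge\ \frac{c^2}{16}\sum_{k<i<n}\frac1{\log^2i}.
\]
The series diverges, so $n$ is bounded in terms of $k$. Since $d(o,\gamma o)\le8u_n$, there are finitely many possibilities for $\gamma$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (3)]
Choose $a_k\in Na^k$ with $d(*,a_k*)=D(k)$, and put $\gamma_k=(a_k,a_k,t^k)$. By \eqref{eq:D}, the points $\gamma_ko$ converge to $t\in\partial\cP$. We have $\gamma_k\in h^kL$ and $-u_k<k\le u_k$, so $c_k(x_{\gamma_k})\ne0$. If $x_\gamma$ or $d_\gamma$ lies in $\G[O]$, then $\gamma o\in O$. By Proposition \ref{prop:drift}, $c_k$ therefore vanishes on all but finitely many basic loops of $\G[O]$. By Theorem \ref{thm:criterion}(2), $\partial X_{\pi/2}$ is not locally simply connected at $t$.
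\end{proof}

\end{document}
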